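\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\kk}{\mathsf k}
\newcommand{\vv}{\mathsf v}
\newcommand{\re}{\operatorname{Re}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Painlev\'e V Describes the Magnetization Statistics of\\[2mm]
Non-Integrable Spin Chains near Saturation}\\[6mm]
ABSTRACT
\end{center}

\begin{quote}
We study the magnetization of a block of spins in the ground state of a
quantum spin chain just below its saturation field. The spin is arbitrary.
The interaction has finite range and need not be weak or integrable. We
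require that the magnons have a single band minimum and repel one another.
We prove that the generating function of the block magnetization equals the
Painlev\'e V tau function of the sine kernel plus an explicit correction of
first order in the magnon density, with an error of higher order. The
correction is built from derivatives of the same tau function, and it
depends on the chain only through the two-magnon scattering length.
\end{quote}

\section{Introduction}

This letter deals with zero-temperature correlations of spin-$S$ chains in a
magnetic field $h$ just below the saturation field $h_c$. For the
spin-$\frac12$ XXZ chain, Essler, Frahm, Its and Korepin \cite{efik} found
that these are governed by Painlev\'e V even though the magnons interact. We
prove that this holds for chains which have no Bethe Ansatz, and we compute
the first correction in closed form.

Let $n_x=S-S^z_x$ count the magnons at site $x$. The hamiltonian is
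\begin{equation}\label{ham}
\mathcal H=\sum_x H_x-\mu\sum_x n_x ,\qquad \mu\propto h_c-h .
\end{equation}
The $H_x$ are translates of a hermitian operator of finite range which
conserves the magnon number and annihilates the saturated state. We assume
that $\mathcal H$ is reflection invariant and that the one-magnon energy
$\eps(k)$ of $\sum H_x$ vanishes at $k=0$. In an antiferromagnet one first
rotates every second spin by $\pi$ about the $z$-axis.

Our one dynamical assumption says that the magnons repel. Let $p_x$ be the
projector, on the sites $x$ and $x+1$, onto the orthogonal complement of the
vectors $|00\rangle$ and $|10\rangle+|01\rangle$, labelled by magnon numbers.
We assume that for some $\gamma_0>0$ and every translation-invariant state
$\nu$
\begin{equation}\label{stab}
\nu(H_0)\ge\gamma_0\,\nu(p_0).
\end{equation}
This forces $\eps(k)\ge\gamma_0(1-\cos k)$. We choose the unit of energy so
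that $\eps(k)=k^2+O(k^4)$. For two magnons at distance $r$, the
Schr\"odinger equation at zero energy and zero total momentum then has exactly
one solution of the form $\vp(r)=r-a+O(e^{-cr})$ (see Section~2). The real
number $a$ is the {\sl scattering length}.

The basic example is the XXZ chain of any spin with $\Delta>-1$. After the
rotation it reads
$H_x\propto S^2-\mathbf S_x\cdot\mathbf S_{x+1}+(1+\Delta)n_xn_{x+1}$. This
operator is non-negative and has the same kernel as $p_x$, so \eqref{stab}
holds. The two-magnon equations give
$2S(\vp(2)-\vp(1))=(1+\Delta)\vp(1)$, that is
\begin{equation}\label{axxz}
a=1-\frac{2S}{1+\Delta}.
\end{equation}
One may add easy-plane anisotropy or antiferromagnetic Ising couplings of any
finite range and strength. The spin-$\frac12$ Heisenberg chain with
second-neighbour exchange $J_2<J_1/4$ is also covered, because the
transpositions of three spins obey $1-P_{13}\le2(1-P_{12})+2(1-P_{23})$.

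A {\sl ground state at density $\rho$} is a translation-invariant state $\om$
of the infinite chain that minimizes $\om(H_0)$ subject to $\om(n_0)=\rho$.
Every translation-invariant ground state of \eqref{ham} is of this kind
\cite[Sec.~6.2]{br}, and its density tends to zero as $h\to h_c$. As in
\cite{efik} we study the generating function
\begin{equation}
G(m)=\om\bigl(z^{Q(m)}\bigr),\qquad Q(m)=\sum_{x=1}^m n_x,\qquad z=e^\alpha .
\end{equation}
Let $\tau(s,z)$ be the Fredholm determinant of $1+(z-1)\widehat S$, where
$\widehat S$ has the kernel $\sin\pi(x-y)/\pi(x-y)$ on $[0,s]$. Jimbo, Miwa,
M\^ori and Sato \cite{jmms} proved that $\sigma=s\,\partial_s\ln\tau$ solves
the sigma form of Painlev\'e V,
\begin{equation}\label{pv}
(s\sigma'')^2+4(s\sigma'-\sigma)\bigl(\pi^2(s\sigma'-\sigma)+\sigma'^2\bigr)=0,
\end{equation}
with $\sigma=(z-1)s-(z-1)^2s^2+O(s^3)$ as $s\to0$.

\begin{theorem}
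Assume \eqref{stab} and fix $s_0>0$. There are $C,\rho_0>0$ such that for
every ground state at density $0<\rho<\rho_0$, every $m$ with
$s=\rho m\le s_0$ and every complex $|z|\le1$,
\begin{equation}\label{main}
\bigl|\,G(m)-\tau(s,z)-a\rho\,\tau_1(s,z)\,\bigr|\le C\rho^{9/8},
\end{equation}
where $\tau_1$ is the entire function
\begin{equation}\label{tau1}
\tau_1=\Bigl(s\,\partial_s-1-z\,\partial_z\partial_s
-\frac{1+z}{1-z}\,\partial_s\Bigr)\tau .
\end{equation}
\end{theorem}

Earlier results on correlations of this kind use either integrability or a
small coupling. In \cite{efik}, $G(m)$ is written to first order as an
expectation value of $\tau$ over auxiliary quantum fields, by a formal
calculation. Painlev\'e formulas for the $1/c$ correction in the
$\delta$-function Bose gas go back to \cite{ctw,jm}. The large-distance
asymptotics of the XXZ chain in any field were derived from the Bethe Ansatz in
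\cite{kkmst}. Non-integrable chains near the band edge have been controlled by
the renormalization group when the interaction is weak \cite{bm}. For strong
interactions it has long been expected that dilute magnons behave as free
fermions, with corrections fixed by $a$ \cite{sss,oha,aff}. For the continuum
gas this has been proved for the ground-state {\sl energy} \cite{ars}. To our
knowledge \eqref{main} is the first proof of it, at first order, for the
correlations of a non-integrable chain with strong interactions.

We remove the short-distance correlations by a unitary transformation built
from $\vp$, an idea taken from work on the energy of dilute Fermi gases
\cite{fghp,ls}. The energy alone does not fix $G(m)$ to first order. We
therefore use the stationarity of $\om$ to show that the correction is $a$
times a quantity which is the same for all chains. That quantity is then read
off from a solvable chain of hard rods.

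\section{Fermionic Representation}

Embed each spin into $2S$ qubits by $|n\rangle\mapsto|1^n0^{2S-n}\rangle$, and
let $\Pi_x$ project onto the image. Replace $H_0$ by
$H_0'=\Pi H_0\Pi+U(1-\Pi_0)$, where $\Pi$ is the product of the $\Pi_x$ over
the support of the adjacent operator. For $S=\frac12$ this changes nothing.

Let $\nu$ be a translation-invariant state of the qubits and let
$q=\nu(1-\Pi_0)$. Measure every $\Pi_x$ and empty the sites where the result
is $0$. This gives a state $\nu'$ of the spins. The expectation of a local
observable commuting with all $\Pi_x$ changes by $O(q)$, so
$\nu(H_0')\ge\nu'(H_0)+(U-C)q$. The lost density is restored, at an energy
cost $O(q)$, by mixing with the fully reversed state. For a large fixed $U$,
therefore, ground states of the spin chain minimize $H_0'$ at their density,
and
\begin{equation}\label{stab1}
\nu(H_0')\ge\gamma_0\,\nu\bigl(\Pi p_0\Pi+(1-\Pi_0)+(1-\Pi_1)\bigr).
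\end{equation}

The Jordan--Wigner transformation gives fermions $c_{x\iota}$,
$1\le\iota\le2S$. We write $c_x$ for $c_{x1}$ and $d_x$ for any of the others.
Then $\sum H_x'=K+V$. The one-body part $K$ has dispersion $\eps_1=\eps$ for
$c$ and $\eps_\iota=U$ for $d$. The interaction $V$ is the sum over
translations of $\sum v(A',A)A'^*A$, a finite sum in which $A$ and $A'$ are
products of the same number $p\ge2$ of annihilators. For a
translation-invariant operator, $\av{\,\cdot\,}_\nu$ denotes its expectation
per site. Let $\nabla c_x=c_{x+1}-c_x$. The operator
$(\nabla c_0)^*\nabla c_0+\sum d_0^*d_0$ vanishes on the kernel of the operator
on the right of \eqref{stab1}, so it is bounded by a multiple of that
operator. Hence for some $0<\gamma<\frac12$
\begin{equation}\label{coer}
\av{K+V}_\nu\ge2\gamma\av{K}_\nu .
\end{equation}
Since $\av K_\nu\ge c\rho^3$ at density $\rho$, a ground state of \eqref{ham}
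has $\rho=O(\mu^{1/2})$.

From now on all states are invariant under translations and under rotations
about the $z$-axis. Averaging $\om$ over these rotations and over the
reflection does not change $G(m)$. We may thus assume that the momentum
distribution $N_\om(k)$ of the $c$-fermions is even. The flow generated by the
translates of a local, number-conserving operator preserves the density.
Minimality therefore gives
\begin{equation}\label{stat}
\om([K+V,X])=0 .
\end{equation}
By continuity this holds for every number-conserving monomial $X$ in the
operators $c(f)=\sum\overline{f(x)}c_x$ and their adjoints, with
$f\in\ell^1$.

A pair of total momentum zero has a wave function
$\beta_{\iota\kappa}(r)=-\beta_{\kappa\iota}(-r)$. We put
\[
\av{\beta',\beta}=\tfrac12\sum\overline{\beta'_{\iota\kappa}(r)}\beta_{\iota\kappa}(r),
\qquad
P_x(\beta)=\tfrac12\sum\overline{\beta_{\iota\kappa}(r)}\,c_{x+r,\kappa}c_{x\iota}.
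\]
For $A=c_{y\kappa}c_{x\iota}$ let $\beta(A)=\beta_{\iota\kappa}(y-x)$. For
longer products let $\beta(A)=0$. The pair hamiltonian is $\kk+\vv$, where
$\kk$ multiplies $\hat\beta_{\iota\kappa}(q)$ by $\eps_\iota(q)+\eps_\kappa(q)$
and $\av{\beta',\vv\beta}=\sum v(A',A)\overline{\beta'(A')}\beta(A)$. Applying
\eqref{coer} to arrays of distant pairs, each with a widely spread centre of
mass, gives $\kk+\vv\ge2\gamma\kk$.

Let $\vp_0$ have the $11$-component $r$ and no other components, so that
$\kk\vp_0=0$. Point values of $\beta$ are bounded by multiples of
$\av{\beta,\kk\beta}^{1/2}$, because $\beta_{11}(0)=0$. By the Lax--Milgram
lemma there is a unique $\chi$ with $\av{\chi,\kk\chi}<\infty$ such that
$\vp=\vp_0+\chi$ solves $(\kk+\vv)\vp=0$. By uniqueness $\vp$ lies in the
invariant subspace of genuine two-magnon states.

We have $\kk\chi=-\vv\vp$, and the right side has finite support. Its
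$11$-component is odd. Hence $\nabla\chi_{11}$ and the other components of
$\chi$ have analytic Fourier transforms and decay exponentially. Thus
$\chi_{11}(r)=-a\,{\rm sgn}\,r+O(e^{-c|r|})$, and letting $q\to0$ in
$2\eps\hat\chi_{11}=-\widehat{(\vv\vp)}_{11}$ gives
\begin{equation}\label{2a}
2a=\av{\vp_0,\vv\vp}=\av{\vp_0,\vv\vp_0}-\av{\chi,(\kk+\vv)\chi}\in\mathbb R .
\end{equation}

\section{The approach to saturation}

In this section $\nu$ is any state of small density $\rho$. The constants in
$\lesssim$, $\asymp$ and $O(\cdot)$ depend only on the chain and on $s_0$. We
write $\|X\|_\nu=\nu(X^*X)^{1/2}$, and $O_\nu(\cdot)$ for a bound in this
norm. We often use $\|YX\|_\nu\le\|Y\|\,\|X\|_\nu$. Since annihilators
anticommute, any chosen factors of a product of annihilators may be estimated
in $\|\cdot\|_\nu$ and the rest in operator norm.

Let $\om_F$ be the Fermi sea of $c$-fermions with $k_F=\pi\rho$, and $N_F(k)$
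its momentum distribution. Put $\xi(k)=\bigl||k|-k_F\bigr|/\rho$. We measure
the distance from $\om_F$ by
\begin{align}
\E(\nu)&=\av K_\nu-\av K_{\om_F}\asymp
\int|k^2-k_F^2|\,|N_\nu-N_F|\,dk+\sum\|d_0\|_\nu^2 ,\\
\delta(\nu)&=\rho^{-1}\int\min(1,\xi)\,|N_\nu-N_F|\,dk\lesssim\rho^{-3}\E(\nu),
\end{align}
and we abbreviate $E=(\E+\rho^4)^{1/2}$.

Each of $c(f)$ and $c(f)^*$ is a sum $b+b'^*$, where $b$ and $b'$ annihilate
the sea. These {\sl $b$-operators} are $c(f^{\rm out})$ and $c(f^{\rm in})^*$,
where $f^{\rm out}$ and $f^{\rm in}$ are the parts of $f$ with $|k|>k_F$ and
$|k|<k_F$. They all anticommute with one another.

\begin{lemma}\label{l:sea}
Let $\delta\le1$, $|\hat f_i|\lesssim\rho^{-1/2}$ and $\|f_i\|_2\lesssim1$.
If $b_i$ is a $b$-operator of $f_i$, then
\begin{equation}\label{bbb}
\|b_1\|_\nu\lesssim\delta^{1/4},\qquad\|b_1b_2\|_\nu\lesssim\delta^{3/8},
\qquad\|b_1b_2b_3\|_\nu\lesssim\delta^{1/2}.
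\end{equation}
If $Y$ is a product of $n$ operators $c(f_i)$ and $n$ operators $c(f_i)^*$,
then
\begin{equation}\label{close}
|\nu(Y)-\om_F(Y)|\le C^n\min\Bigl(\delta^{1/2},\
\delta^{1/4}\max_i\prod_{j\ne i}\|f_j\|_2\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Split each $f_i$ into the shell $\xi>1$ (labelled $j=0$) and the shells
$2^{-j}<\xi\le2^{1-j}$. In a product of $p$ factors let $j$ be the smallest
label that occurs. The factor in that shell has $\nu$-norm
$\lesssim\min(2^{-j/2},2^{j/2}\delta^{1/2})$. Each other factor, summed over
its shells with label at least $j$, has operator norm $\lesssim2^{-j/2}$.
Summing over $j$ gives $\delta^{1/4}$, $\delta^{1/2}\ln(2/\delta)$ and
$\delta^{1/2}$ for $p=1,2,3$.

By Wick's theorem $Y-\om_F(Y)$ is a sum of at most $16^n$ {\sl words}
$b^*\cdots b^*b\cdots b$ of even length. The coefficient of a word is, up to
sign, the $\om_F$-expectation of the omitted factors, so it is at most the
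product of their norms. Estimating one end of each word by \eqref{bbb} gives
the second bound in \eqref{close}. The words $bb$ and $b^*b^*$ have zero
expectation, by conservation of number and momentum. Every other word is
$\lesssim\delta^{1/2}$ by \eqref{bbb} and the Cauchy--Schwarz inequality.
\end{proof}

Next we separate slow and fast modes. Fix a smooth even function $0\le u\le1$
which equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$, and a large
constant $\lambda\ge2$. Let $\Phi$ be the Fourier multiplier
$u(k/\lambda k_F)$ on the first orbital, with kernel $\phi$, and let
$\Psi=1-\Phi$. Put $c^<=\Phi c$, $c^>=\Psi c$ and $d^>=d$. On a product of
operators, the superscript $>$ applies to every factor. Let
$J_x=c^<_{x+1}c^<_x=(\nabla c_x^<)c^<_x$. Then
\begin{equation}\label{basic}
\begin{gathered}
\|\nabla^jc^<\|\lesssim\rho^{j+1/2},\qquad\|\nabla^jJ\|\lesssim\rho^{j+2},\qquad
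\|c_{x\iota}\|_\nu,\ \|c^>_{x\iota}\|_\nu\le\rho^{1/2},\\
\rho\|c^>\|_\nu+\|\nabla c^>\|_\nu+\|d\|_\nu\lesssim\E^{1/2}.
\end{gathered}
\end{equation}
Call $A$ {\sl local} if it is a product of at least two annihilators within a
fixed distance of the origin. For local $A$,
\begin{equation}\label{split}
A=A^>+\vp_0(A)J_0+O_\nu(\rho^{1/2}E),\qquad\|A^>\|_\nu\lesssim\E^{1/2}.
\end{equation}
To see this for a pair, write $c_yc_x=(c_y-c_x)c_x$ and split both factors.
The slow--slow term is $(y-x)J_0+O(\rho^3)$, and \eqref{basic} bounds the other
terms. A factor $d$ is treated like $\nabla c^>$. In a longer product, a term
with exactly one slow factor contains a fast pair, and a term with two or more
slow factors is $O_\nu(\rho^2\rho^{1/2})$.

Because $\Psi$ is a contraction, replacing each normal-ordered monomial $X$ by
$X^>$ turns $\nu$ into another state. Its kinetic energy is at most
$(1+\gamma)\E(\nu)$ if $\lambda$ is large. Applying \eqref{coer} to this state
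gives
\begin{equation}\label{pos}
\E(\nu)+\av{V^>}_\nu\ge\gamma\,\E(\nu).
\end{equation}

We now build in the scattering solution. Let $w$ be $\chi$ with $\hat\chi_{11}(q)$
multiplied by $1-u(q/10\lambda k_F)$, and let
\begin{equation}
B=\sum_x\bigl(P_x(w)^*J_x-J_x^*P_x(w)\bigr).
\end{equation}
Let $K_g$ be the one-body operator with dispersion $g(k)$ on the first
orbital. The following estimates are proved in the Appendix.

\begin{lemma}\label{l:comm}
For local $A$ and trigonometric polynomials $|g|\le1$,
\begin{align*}
&{\rm(a)}\quad\|[A,B]-\chi(A)J_0\|_\nu+\|[J_0,B]\|\lesssim\rho^{1/2}E,\\
&{\rm(b)}\quad\av{[K,B]}_\nu=-2\re\nu\bigl(P_0^>(\vv\vp)^*J_0\bigr)+O(\rho^{1/2}E^2),\\
&{\rm(c)}\quad|\av{[K_g,B]}_\nu|\lesssim\rho^{1/2}E .
\end{align*}
\end{lemma}

The coefficients of the quartic operator $B$ are absolutely summable per site.
Hence $\Theta_t(X)=e^{-tB}Xe^{tB}$ defines a group of automorphisms
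\cite[Sec.~6.2]{br}. The states $\nu_t=\nu\circ\Theta_t$ have density $\rho$.
By (b), $|d\E(\nu_t)/dt|\lesssim E(\nu_t)^2$, so $E(\nu_t)\asymp E(\nu)$ for
$|t|\le1$. Integrating (a), and using $\|\Theta_t(X)\|_\nu=\|X\|_{\nu_t}$ and
\eqref{split}, we get
\begin{equation}\label{flow}
\begin{aligned}
\Theta_t(A)&=A^>+(\vp_0+t\chi)(A)\,J_0+O_\nu(\rho^{1/2}E),\\
\Theta_t(J_0)&=J_0+O_\nu(\rho^{1/2}E).
\end{aligned}
\end{equation}
Let $M=\nu(P_0^>(\vv\vp)^*J_0)$. Shifting $J_0$ by a bounded distance costs
only $O(\rho^3)$. So, up to errors $O(\rho^{1/2}E^2)$, \eqref{split} and
\eqref{flow} give
\begin{align*}
\av V_{\nu_1}&=\av{V^>}_\nu+2\re M+\av{\vp,\vv\vp}\,\nu(J_0^*J_0),\\
\nu_t\bigl(P_0^>(\vv\vp)^*J_0\bigr)&=M+t\av{\chi,\vv\vp}\,\nu(J_0^*J_0).
\end{align*}
Insert the second line into (b), integrate over $0\le t\le1$, and add the
first line. The terms with $M$ cancel, and by \eqref{2a}
\begin{equation}\label{key}
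\av{K+V}_{\nu_1}-\av K_{\om_F}=\E(\nu)+\av{V^>}_\nu+2a\,\nu(J_0^*J_0)
+O(\rho^{1/2}E^2).
\end{equation}

\begin{prop}\label{p:gs}
A ground state $\om$ at small density $\rho$ satisfies, for local $A$,
\[
\E(\om)\lesssim\rho^4,\qquad\delta(\om)\lesssim\rho^{3/2},\qquad
\|A-\vp(A)J_0\|_\om\lesssim\rho^{9/4}.
\]
\end{prop}

\begin{proof}
Let $\tilde\om=\om\circ\Theta_{-1}$. The energy of $\om$ is at most that of
$\om_F\circ\Theta_1$. Use \eqref{key} for $\nu=\tilde\om$ and for $\nu=\om_F$,
and then \eqref{pos}. This gives
\[
\gamma\E(\tilde\om)\le2a\,(\om_F-\tilde\om)(J_0^*J_0)
+C\rho^{1/2}\bigl(\E(\tilde\om)+\rho^4\bigr).
\]
Since $\|J_0\|\lesssim\rho^2$, it follows that $\E(\tilde\om)\lesssim\rho^4$.
Hence $\E(\om)\lesssim\rho^4$ and $\delta(\tilde\om)\lesssim\rho$. Now
\eqref{close} bounds the first term on the right by $C\rho^{9/2}$, so in fact
$\E(\tilde\om)\lesssim\rho^{9/2}$ and $\delta(\tilde\om)\lesssim\rho^{3/2}$.
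Integrating (c) and taking the supremum over $g$ gives
$\int|N_\om-N_{\tilde\om}|\,dk\lesssim\rho^{5/2}$, which proves the second
bound. Finally, \eqref{flow} gives
$\|A-\vp(A)J_0\|_\om\le\|A^>\|_{\tilde\om}+C\rho^{5/2}\lesssim\rho^{9/4}$.
\end{proof}

\section{Reduction to Painlev\'e V}

Call $f$ {\sl admissible} if
$|\hat f(k)|+\rho|\hat f'(k)|\le\rho^{-1/2}(1+|k|/\rho)^{-1}$ for $|k|\le\pi$.
Then $\|f\|_2\le1$. The next lemma is the point at which \eqref{stat} enters.
Its proof is also in the Appendix.

\begin{lemma}\label{l:resp}
Let $X$ be a number-conserving product of $2n\ge4$ $b$-operators of admissible
functions. There is a number $\mathcal L(X)$, which depends on $\rho$, $u$ and
$\lambda$ but not on the chain or on $\om$, such that
$|\om(X)-a\mathcal L(X)|\le C^n\rho^{5/4}\ln^2\rho$.
\end{lemma}

\begin{prop}\label{p:mono}
Let $Y=c(g_1)^*\cdots c(g_n)^*c(f_n)\cdots c(f_1)$ with admissible $f_i,g_i$.
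There is a number $\mathcal L(Y)$, independent of the chain and of $\om$, such
that
\[
|\om(Y)-\om_F(Y)-a\mathcal L(Y)|\le C^n\rho^{9/8}.
\]
\end{prop}

\begin{proof}
Expand $Y$ into words as in Lemma~\ref{l:sea}. Words of length at least four
which contain both $b$ and $b^*$ are $\lesssim\delta^{3/4}\lesssim\rho^{9/8}$
by \eqref{bbb}. Those which contain only $b$, or only $b^*$, are covered by
Lemma~\ref{l:resp} and its complex conjugate.

The words of length two combine into integrals $\int F(N_\om-N_F)\,dk$ with
$F=\hat g_i\overline{\hat f_j}$. Since $N_\om$ is even, we may replace $F$ by
its even part. Then $|F(k)-F(k_F)|\lesssim\rho^{-1}\min(1,\xi)$. Also
$\int(N_\om-N_F)\,dk=O(\rho^4)$, because the total density is fixed and the
density of $d$-fermions is $\lesssim\E$. These integrals are therefore
$O(\rho^{3/2})$.
\end{proof}

We apply this to $z^{Q(m)}$. For a trace-class one-particle operator $T$ let
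$\Gamma(T)=\,:\!\exp(c^*Tc)\!:$, where the colons put all creators to the left.
With $\zeta=z-1$ and $1_I$ the projector onto the sites $1,\dots,m$, we have
$z^{Q(m)}=\Gamma(\zeta1_I)$. Write
\[
1_I=Z+\Psi1_I\Psi,\qquad Z=\Phi1_I+1_I\Phi-\Phi1_I\Phi .
\]
Expanding $e^{ikx}$ in the Fourier integral for $\phi(x-y)$ gives
\[
1_I(x)\phi(x-y)=\sum_{p\ge0}\frac1{p!}\Bigl[\rho^{1/2}(\rho x)^p1_I(x)\Bigr]
\Bigl[\rho^{-1/2}\!\int\!\frac{dk}{2\pi}\Bigl(\frac{ik}\rho\Bigr)^p
u\Bigl(\frac k{\lambda k_F}\Bigr)e^{-iky}\Bigr].
\]
Each bracket is $C^{p+1}$ times an admissible function. For the first bracket
this follows from summation by parts and $\rho m\le s_0$. Hence
\begin{equation}\label{nuc}
Z=\sum_jZ_j|g_j\rangle\langle f_j|,\qquad\sum_j|Z_j|\le C,\qquad
f_j,g_j\ \text{admissible}.
\end{equation}

Now interpolate with $\Gamma_t=\Gamma(t\zeta1_I+(1-t)\zeta Z)$. For $|z|\le1$
the operator $\Gamma(t\zeta1_I)=\prod(1+t\zeta c^*_{x\iota}c_{x\iota})$ is a
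contraction. Expanding in $Z$ therefore gives
$\|\Gamma_t\|\le\exp(2\sum|Z_j|)$. Moreover
$\partial_t\Gamma_t=\zeta\sum_{x\in I,\iota}c^{>*}_{x\iota}\Gamma_tc^>_{x\iota}$,
and Proposition~\ref{p:gs} gives
\begin{equation}\label{fast}
\sum_{x\in I,\iota}\|c^>_{x\iota}\|_\om^2\lesssim m(\rho\delta+\E)\lesssim\rho^{3/2}.
\end{equation}
Thus $G(m)=\om(\Gamma(\zeta Z))+O(\rho^{3/2})$. By \eqref{nuc},
$\Gamma(\zeta Z)$ is a series of the monomials $Y$ of
Proposition~\ref{p:mono}, and its coefficients of order $n$ sum to at most
$C^n/n!$. Let $G_F$ be the generating function of $\om_F$, and $G_R$ that of
a ground state of any one chain with $a=1$. We use the same $\lambda$ for both
chains and eliminate $\mathcal L$. The result is
\begin{equation}\label{univ}
G(m)=G_F(m)+a\bigl(G_R(m)-G_F(m)\bigr)+O(\rho^{9/8}).
\end{equation}

It remains to compute $G_F$ and $G_R$. The function $G_F$ is the determinant
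of the discrete sine kernel. The $n$-th term of its Fredholm series is the
midpoint rule, with step $\rho$, for the $n$-th term of the series for $\tau$.
The integrand is a Gram determinant, so its second derivatives in each
variable are bounded uniformly in $n$. Hence
\begin{equation}\label{free}
G_F(m)=\tau(\rho m,z)+O(\rho^2),
\end{equation}
uniformly for $|z|\le2$ and bounded $\rho m$.

For $G_R$ we take the spin-$\frac12$ chain of hard rods
\[
H_0=n_0+n_1-(1-n_{-1})(S_0^+S_1^-+S_0^-S_1^+)(1-n_2).
\]
Its solution by a shift of coordinates is well known \cite{ab}, as is the link
between hard rods and level spacing distributions \cite{gp}. Here $H_0\ge p_0$
and $\eps=2-2\cos k$. Adjacent magnons cannot move, and no move makes two
magnons adjacent. Thus $\vp(r)=r-1$ and $a=1$.

On an open chain of length $L$, the map $y_j=x_j-j+1$ identifies the sector of
$N$ non-adjacent magnons with $N$ free fermions on $L-N+1$ sites. Let $\om_R$
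be a limit point of the translation averages of the lowest states of this
sector, as $N/L\to\rho$. Its energy density is $e_R(\rho)=(1-\rho)e_F(\rho')$,
where $\rho'=\rho/(1-\rho)$ and $e_F(\rho)=2\rho-\frac2\pi\sin\pi\rho$. This
is a convex function of $\rho$. In any other sector the hamiltonian is twice
the number of frozen magnons plus a principal submatrix of the hamiltonian of
the mobile ones. For $\mu=e_R'(\rho)<2$, frozen magnons therefore only raise
\eqref{ham}. Hence $\om_R$ is a ground state at density $\rho$.

For an integer $Q\ge0$,
\begin{equation}\label{poly}
z^Q=1+\zeta Q+\zeta^2\sum_{n\ge1}z^{n-1}(Q-n)_+ .
\end{equation}
The quantity $(Q(m)-n)_+$ counts the indices $j$ for which both $x_j$ and
$x_{j+n}$ lie in the block. Its mean is therefore
$\lim L^{-1}\sum_j(m-x_{j+n}+x_j)_+$. Since $x_{j+n}-x_j=y_{j+n}-y_j+n$,
\begin{equation}\label{rod}
\om_R\bigl((Q(m)-n)_+\bigr)=(1-\rho)\,\om_F'\bigl((Q(m-n)-n)_+\bigr),
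\end{equation}
where $\om_F'$ is the Fermi sea at density $\rho'$, and $Q(m-n)=0$ for
$n\ge m$.

Define $F_n(s)$ by $\tau=1+\zeta s+\zeta^2\sum z^{n-1}F_n(s)$. By Cauchy's
estimate on $|z|=2$, the functions $F_n,F_n',F_n''$ are $O(2^{-n})$ for bounded
$s$. In the same way \eqref{free} shows that for $n\le m$ the right side of
\eqref{rod} is $(1-\rho)F_n(\rho'(m-n))+O(2^{-n}\rho^2)$. As
$\rho'(m-n)=s+\rho'(s-n)$, this equals
\[
F_n(s)+\rho\bigl[(s-n)F_n'(s)-F_n(s)\bigr]+O(n^22^{-n}\rho^2).
\]
The same formula holds for $n>m$, because then $s<n\rho$ and
$F_n(0)=F_n'(0)=0$. We sum with \eqref{poly} and use
\[
\zeta^2\sum nz^{n-1}F_n'=\Bigl(z\partial_z+\frac{1+z}{1-z}\Bigr)
\zeta^2\sum z^{n-1}F_n' .
\]
The operator in \eqref{tau1} annihilates $1+\zeta s$. We obtain
\begin{equation}\label{rodfinal}
G_R(m)=\tau+\rho\,\tau_1+O(\rho^2),\qquad|z|\le\tfrac32 .
\end{equation}
Equations \eqref{univ}, \eqref{free} and \eqref{rodfinal} prove the Theorem.
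\qed

\medskip
Two special cases deserve mention. At $z=0$ we get the probability of a
ferromagnetic string of length $m$ in terms of the solution of \eqref{pv}:
\begin{equation}
\om\bigl(Q(m)=0\bigr)=\Bigl[1+a\rho\Bigl(\frac{s-1}s\,\sigma(s)-1\Bigr)\Bigr]
\exp\int_0^s\sigma(s')\frac{ds'}{s'}+O(\rho^{9/8}).
\end{equation}

The second case is the variance. Let
$\kappa_j(s)=\partial_\alpha^j\ln\tau|_{\alpha=0}$ be the cumulants of the sine
process. Then
\begin{equation}\label{var}
\om\bigl(Q(m)^2\bigr)-s^2=(1-2a\rho)\,\kappa_2(s)
+\tfrac13a\rho\bigl(1-\kappa_3'(s)\bigr)+O(\rho^{9/8}).
\end{equation}
For the proof we insert $1_I=Z+\Psi1_I\Psi$ into $Q(Q-1)=\,:\!Q^2\!:$. The term
quadratic in $Z$ is covered by Proposition~\ref{p:mono}. The mixed term is
$O(\rho^{3/2})$ by \eqref{nuc} and \eqref{fast}. The last term is
$\sum\|c^>_{x\iota}c^>_{y\kappa}\|_\om^2$ over $x,y\in I$. A factor $d$ gives a
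norm $O(\rho^2)$. Otherwise we split both factors into shells
$|k|\asymp q=2^j\rho$. The factor in the outer shell has $\om$-norm
$\lesssim\min(\rho^{5/4},\rho^2/q)$, and the other has operator norm
$\lesssim q^{1/2}$. The sum over $q$ is $O(\rho^{13/8})$, so the last term is
$O(m^2\rho^{13/4})=O(\rho^{5/4})$. Thus \eqref{univ} also holds for the second
moment. Differentiating \eqref{free} and \eqref{rodfinal} twice at $\alpha=0$
gives \eqref{var}.

Since $\kappa_2\sim\pi^{-2}\ln s$, the factor $1-2a\rho$ in \eqref{var} is the
Luttinger parameter predicted in \cite{aff}. For the spin-$\frac12$ XXZ chain,
in the notation of \cite{efik}, \eqref{axxz} gives
$a\rho=-\frac{2\Lambda}\pi\cot2\eta+O(\Lambda^2)$. Then $2(1-2a\rho)$ agrees
with the exponent $\theta$ found there. We do not compare amplitudes. The
formula printed in \cite{efik} for the first moment has the coefficient
$6\Lambda/\pi$, whereas the integral equation for the density in that paper
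gives $2\Lambda/\pi$.

\section{Summary and Conclusion}

We have proved that Painlev\'e V describes the block magnetization near
saturation, through first order in the magnon density, for every chain
satisfying \eqref{stab}. This includes the Heisenberg antiferromagnet of any
spin, for which $a=1-S$. For $S=1$ the first correction vanishes. Integrability
is used only to evaluate one universal function, and hard rods suffice for
that.

The Theorem concerns distances of the order of the magnon spacing. It does not
give the limit $m\to\infty$ at fixed density. The exponent $9/8$ comes from our
estimates. In view of \eqref{rodfinal} we expect that the true error is
$O(\rho^2)$, but we have not proved this.

\appendix
\section{Appendix}

\subsection*{Proof of Lemma \ref{l:comm}}

We have $w=\chi-\chi^\flat$, where $\chi^\flat$ has only a $11$-component. It
is the convolution of $\chi_{11}$ with an even kernel of sum $1$ and width
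$\asymp1/\rho$. As $\nabla\chi_{11}$ is summable,
\begin{equation}\label{wb}
\begin{gathered}
\|w_{11}\|_1\lesssim\rho^{-1},\quad\|w\|_2\lesssim\rho^{-1/2},\quad
\|\nabla w\|_1\lesssim1,\\
|\chi^\flat(r)|\lesssim\rho|r|,\quad\|\nabla\chi^\flat\|_2\lesssim\rho^{1/2},\quad
\|\kk\chi^\flat\|_2\lesssim\rho^{3/2}.
\end{gathered}
\end{equation}
The other components of $w$ decay exponentially.

(a) A direct computation gives
\[
[c_{x\iota},B]=\tfrac12\sum_{y,\kappa}w_{\iota\kappa}(y-x)\,c^*_{y\kappa}(J_x+J_y)
-\delta_{\iota1}\sum_y[c_x,J_y^*]\,P_y(w),
\]
where $[c_x,J_y^*]=\phi(y-x)\nabla c_y^{<*}-\nabla\phi(y-x)\,c_y^{<*}$. Let $D$
stand for $\nabla c_x$ or $d_x$. We use \eqref{basic}, \eqref{wb},
$\|\nabla^j\phi\|_1\lesssim\rho^j$ and $\|P_y(w)\|\lesssim\rho^{-1/2}$. They
give
\begin{equation}\label{cB}
\|[c_x,B]\|\lesssim\rho,\qquad\|[D,B]\|\lesssim\rho^2 .
\end{equation}
Convolving with $\phi$ yields $\|[J_0,B]\|\lesssim\rho^{5/2}$.

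For $x,y$ near the origin we have, in operator norm,
\begin{equation}\label{anti}
\{c_{y\kappa},[c_{x\iota},B]\}=\chi_{\iota\kappa}(y-x)J_0+O(\rho^{5/2}).
\end{equation}
Indeed, the first sum contributes $\frac12w_{\iota\kappa}(y-x)(J_x+J_y)$. In
the second sum $P_{y'}(w)$ is multiplied by
$\phi(y'-x)\nabla\phi(y'-y)-\nabla\phi(y'-x)\phi(y'-y)$. This vanishes at
$x=y$, so its $\ell^1$-norm in $y'$ is $O(\rho^3)$.

A local pair is a finite sum of terms $\pm Dc'$, with $c'$ an annihilator, and
\[
[Dc',B]=[D,B]c'-[c',B]D+\{D,[c',B]\}.
\]
The first two terms are $O_\nu(\rho^{1/2}E)$, by \eqref{cB} and
$\|D\|_\nu\lesssim\rho^{3/2}+\E^{1/2}$. The third is given by \eqref{anti}.
For a longer product we move the commutator $[c_{x\iota},B]$ to the left. It
then multiplies a local product, whose $\nu$-norm is $\lesssim E$. Each
anticommutator produced on the way has norm $O(\rho^2)$, consists of
annihilators, and multiplies at least one further annihilator. The total is
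$O_\nu(\rho E+\rho^{5/2})$. This proves (a).

(b) Write $\eps(k)=\sum_j\epsilon_je^{ijk}$, with $\epsilon_j=\epsilon_{-j}$.
Let $w^{(j)}_{\iota\kappa}(r)=\delta_{\iota1}w_{1\kappa}(r+j)$. Then $[K,B]$ is
the sum over $x$ of
\begin{equation}\label{KB}
P_x(\kk w)^*J_x+\sum_j\epsilon_jP_x(w^{(j)})^*(J_{x-j}-J_x)+P_x(w)^*[K,J_x]
\end{equation}
and its adjoint. In the components which contain a factor $d$, the last two
terms are $O(\rho^3\E^{1/2})$. In the first term, replacing $P$ by $P^>$ costs
$O(\rho^{5/2}\E^{1/2})$.

In the $11$-component, $\hat w$ vanishes for $|q|\le10\lambda k_F$, while $J$
carries momentum at most $4\lambda k_F$. By conservation of momentum we may
replace $P$ by $P^>$ exactly. For any $11$-component $\beta$, \eqref{basic}
gives
\begin{equation}\label{Pb}
\|P^>_0(\beta)\|_\nu\lesssim\E^{1/2}\min\Bigl(\sum_r|r\beta(r)|,\
\rho^{-1}\|\beta\|_2\Bigr).
\end{equation}
In particular $\|P_0^>(w_{11})\|_\nu\lesssim\rho^{-3/2}\E^{1/2}$. The operators
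$[K,J_x]$ and $\sum_j\epsilon_j(J_{x-j}-J_x)$ have norm $O(\rho^4)$, the latter
because $\eps$ is even. So the third term of \eqref{KB} is $O(\rho^{5/2}E)$,
and so is the second term if $w^{(j)}$ is replaced by $w$.

For the difference $w^{(j)}-w$ we apply the first bound in \eqref{Pb} to its
$\chi$-part and the second to its $\chi^\flat$-part. This gives
$\rho^{-1/2}\E^{1/2}$, which is multiplied by $\|J_{x-j}-J_x\|\lesssim\rho^3$.
Finally $\kk w=-\vv\vp-\kk\chi^\flat$, and by \eqref{wb} and \eqref{Pb} the
part $\kk\chi^\flat$ contributes $O(\rho^{5/2}E)$. Since $\rho^2\le E$, (b)
follows.

(c) The commutator with $K_g$ multiplies one of the four factors by $g(k)$.
This changes no momentum support and increases none of the norms used above.
The $11$-component therefore contributes $O(\rho^{-3/2}\E^{1/2}\rho^2)$, and the
others contribute $O(\E^{1/2}\rho^2)$. \qed

\subsection*{Proof of Lemma \ref{l:resp}}

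Up to a sign, $X=c(g_1)^*\cdots c(g_n)^*c(f_1)\cdots c(f_n)$, where the $g_i$
are inner parts and the $f_i$ are outer parts of admissible functions. We call
these $2n$ functions {\sl legs}. We put $\ell=|\ln\rho|$ and omit factors
$C^n$.

First multiply every leg by a smooth cutoff which vanishes for $\xi\le\rho$ and
equals $1$ for $\xi\ge2\rho$. A removed piece has norm $O(\rho^{1/2})$, and
three other legs give a factor $\delta^{1/2}$ by \eqref{bbb}. So $\om(X)$
changes by $O(\rho^{5/4})$.

Let $\eps_0(k)=2-2\cos k$. Define $X_t$ by multiplying each cut-off leg by
$\exp(-t|\eps_0(k)-\eps_0(k_F)|/\rho^2)$. Then
$\partial_tX_t=\rho^{-2}[K_{\eps_0},X_t]$ and $X_t\to0$ as $t\to\infty$. By
\eqref{stat},
\begin{equation}\label{duh}
\om(X_0)=\rho^{-2}\int_0^\infty\om\bigl([V,X_t]+[K-K_{\eps_0},X_t]\bigr)\,dt .
\end{equation}

For $j=0,1,2$ and $(e_0,e_1,e_2)=(0,\frac14,\frac34)$, a leg $f$ of $X_t$ obeys
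\begin{align*}
\|\nabla^jf\|_2&\lesssim\rho^jt^{-e_j},&
\|\nabla^jf\|_1&\lesssim\ell\rho^{j-1/2}t^{-e_j}&&(t\le1),\\
\|\nabla^jf\|_2&\lesssim\rho^jt^{-1/2}e^{-c\rho t},&
\|\nabla^jf\|_1&\lesssim\ell\rho^{j-1/2}&&(t\ge1).
\end{align*}
The $\ell^2$-bounds follow from Plancherel's formula. For the $\ell^1$-bounds,
split $\hat f$ smoothly into the region $\xi\gtrsim1$ (with $i=0$) and $O(\ell)$
shells $\xi\asymp2^{-i}$. On each piece use
$\|f\|_1\lesssim R^{1/2}\|f\|_2+R^{-1/2}\|xf\|_2$ with $R=2^i/\rho$.

In the second commutator in \eqref{duh}, one leg is multiplied by
$\eps-\eps_0=O(k^4)$. Its part with $|k|\le2k_F$ has norm
$\lesssim\rho^4\|f\|_2$, and contributes $O(\rho^2)$ to \eqref{duh}. Its part
with $|k|>2k_F$ belongs to an annihilator. That part has $\om$-norm
$\lesssim\E^{1/2}\sup_{|k|>2k_F}|k^3\hat f|\lesssim\rho^{7/2}t^{-1/2}e^{-ct}$,
and contributes $O(\rho^{3/2})$.

We turn to $[V,X_t]$ and move all creators to the left. The terms without
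contractions cancel between $VX_t$ and $X_tV$. Thus
$\om([V,X_t])=\overline{W(X_t^*)}-W(X_t)$. Here $W(X_t)$ is the expectation of
those terms of $X_tV$ in which at least one creator of $V$ is contracted with
a leg. The operator $X_t^*$ has the same form as $X_t$ and obeys the same
bounds, so it suffices to treat $W(X_t)$.

In each estimate below at most one leg is differentiated, at most one is
measured in $\ell^1$, and at most one is omitted by \eqref{close}. As there are
at least four legs, two of them keep their decay in $t$. Every bound thus
carries the factor $\varpi(t)$, equal to $\ell t^{-3/4}$ for $t\le1$ and to
$\ell t^{-1}e^{-c\rho t}$ for $t\ge1$. Its integral is $O(\ell^2)$.

Consider the translates of one monomial $A'^*A$. Write $A'$ as a finite sum of
products which contain a factor $D$ and a further annihilator $c'$. In the
Cauchy--Schwarz inequality, the uncontracted factors of $A'$ act on the left
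and $A$ acts on the right. We have $\|D\|_\om\lesssim\rho^{3/2}$ and
$\|c'\|_\om\le\rho^{1/2}$. Summed over translations, the left factor and the
contractions are bounded by
\begin{equation}\label{cases}
\|\nabla f\|_2\|f'\|_2,\qquad\|\nabla f\|_1\|c'\|_\om,\qquad\|f\|_1\|D\|_\om .
\end{equation}
These correspond to the cases in which both $D$ and $c'$ are contracted, $D$
is contracted but $c'$ is not, and $D$ is not contracted. Any further
contraction is bounded by $|f(x)|\le\|f\|_2$. In each case the total is
$O(\rho\varpi)$. We now make four replacements.

(i) By Proposition~\ref{p:gs} we may replace $A$ by $\vp(A)J_x$, with an error
$O(\rho\cdot\rho^{9/4}\varpi)$. This removes all monomials with $p\ge3$.
Shifting $J_x$ by a bounded distance costs $O(\rho^4\varpi)$. So $V$ is
replaced by $\sum_xP_x(\vv\vp)^*J_x$.

(ii) A factor $d$ cannot be contracted with a leg, and $\|d\|_\om\lesssim\rho^2$.
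In the $11$-component, $c_x^*c^*_{x+r}-r\,c_x^*\nabla c_x^*$ is $c_x^*$ times a
finite sum of second differences, and $\|\nabla^2c\|_\om\lesssim\rho^2$. In
both cases \eqref{cases} gains a factor $\rho^{1/2}$. By \eqref{2a} we may thus
replace $P_x(\vv\vp)^*$ by $2a\,c_x^*\nabla c_x^*$, with an error
$O(\rho^{7/2}\varpi)$.

(iii) An uncontracted $c_x^*$ or $\nabla c_x^*$ may be replaced by its slow
part. The error is again $O(\rho^{7/2}\varpi)$, since
$\|c^>\|_\om\lesssim\rho$ and $\|\nabla c^>\|_\om\lesssim\rho^2$.

(iv) Normalize the slow factors by the powers of $\rho$ in \eqref{basic}. Every
remaining term is then a monomial to which Lemma~\ref{l:sea} applies. By the
second bound in \eqref{close} we may replace $\om$ by $\om_F$, with an error
$O(\rho^3\delta^{1/4}\varpi)=O(\rho^{27/8}\varpi)$.

What is left is $a$ times an expectation in $\om_F$, of size
$O(\rho^3\varpi)$, which contains no data of the chain. Its contribution to
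\eqref{duh} defines $a\mathcal L(X)$. The largest error is the one in (i), and
it contributes $O(\rho^{5/4}\ell^2)$. \qed

\end{document}
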